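# An asymptotically optimal algorithm for minute-long Burst searches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minute-long gravitational-wave (GW) transients have no reliable waveform models. They are usually sought as bright tracks in time-frequency maps, most recently with neural networks such as ALBUS. These searches come without a sensitivity guarantee, and the best sensitivity that could be reached is unknown. In this work, we determine it in Gaussian noise for an infinite-dimensional class of chirps. The class contains the four training families of ALBUS and spin-down under any mixture of power-law torques with braking indices at least one. If $N$ is the time-bandwidth product, the critical signal-to-noise ratio is asymptotic to $\ln N/\sqrt S$, where $S$ is an explicit function of the amplitude envelope. For a flat envelope it is about $0.86\ln N$. We construct a search that reaches this limit without knowing the envelope, bounds its own false-alarm probability and localises the track. We prove that no method works below the limit. In contrast, any detector that reads only a coherence map built from disjoint segments needs a signal-to-noise ratio of order at least $N^{3/16}$. The optimal search has quasi-polynomial cost, and a polynomial-cost version still beats $N^{3/16}$.

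## Introduction

Since the first observations of merging black holes [1] and neutron stars [2], the search for gravitational waves has widened to sources whose emission cannot be predicted accurately. Newborn magnetars, unstable accretion disks and fallback accretion may all radiate a narrow-band signal for tens to hundreds of seconds. Such long-duration bursts remain a target of the fourth LIGO-Virgo-KAGRA observing run [3].

Most pipelines look for them by clustering pixels in a time-frequency (TF) map [4–6] or by following the most likely path through it [7]. Boudart and Fays [8] introduced ALBUS, a convolutional network that reads the coherence map of two detectors. Their main result is that a network trained only on generic chirps can find astrophysical signals it has never seen and mark their pixels. A ranking statistic and a glitch classifier were added later [9]. The evidence is empirical. It leaves open which signals are certain to be found, at what amplitude, and whether another method could find much weaker ones.

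The present work answers these questions in Gaussian noise, in the limit of a large time-bandwidth product $N$. The training chirps of ALBUS and the usual spin-down laws share a strong property: their frequency is an analytic function of time on a half-plane. This assumption fixes no model and no number of parameters. We show that it permits detection at a signal-to-noise ratio (SNR) proportional to $\ln N$, and we find the best possible constant.

Section I describes the data and the signals, and states the main result. Section II reviews earlier approaches and defines the algorithm. Section III proves its performance and optimality, and compares it with searches on coherence maps. Section IV discusses the scope of the results.

## I. Data

### A. Signal and noise model

We consider data of duration $T$ with frequencies up to $f_{\max}$, and set
$$N=f_{\max}T,\qquad L=\ln N .$$
Time is measured in units of $T$, so a frequency $f$ becomes $\nu=Tf$. The whitened complex outputs of $D$ detectors are modelled as
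$$dY=\rho\,h(t)\,dt+dW,\qquad h(t)=a(t)\exp\Big(2\pi i\int_0^t\nu\Big),\qquad 0\le t\le1. \tag{1}$$
The noise is white and Gaussian: $\mathrm{Re}\langle\varphi,W\rangle$ has mean zero and variance $\|\varphi\|^2$ for each $\varphi\in L^2([0,1];\mathbb C^D)$. We normalise $\|a\|=1$, so $\rho$ is the network matched-filter SNR. Background data have $\rho=0$.

The *envelope* $a(t)\in\mathbb C^D$ holds the amplitude, the antenna responses and any slow phase. It may vanish on part of the interval, so the signal duration is free. We assume only that its total variation is at most $b$. Limits are taken as $N\to\infty$ with $D$, $b$ and the profile $|a(t)|$ fixed.

### B. Describing long-duration signals

We use two classes of tracks $\nu$.

- The class $\mathcal C$ consists of the completely monotone functions $\nu(t)=\int_0^\infty e^{-st}\mu(ds)$, where $\mu$ is a positive measure of mass at most $N$.
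- The class $\mathcal H$ consists of the functions that are holomorphic for $\mathrm{Re}\,z>0$, real on the positive axis, and satisfy $|\nu(z)|\le2N|1+z|^2$.

Clearly $\mathcal C\subset\mathcal H$. We prove detection on the larger class and impossibility on the smaller one.

Consider a source that starts below $f_{\max}$ and spins down under finitely many torques,
$$\dot f=-\sum_jk_jf^{n_j},\qquad k_j\ge0,\quad n_j\ge1. \tag{2}$$
The solution is positive for all $t\ge0$. The operator $-d/dt$ sends $f^p$ to $p\sum_jk_jf^{p+n_j-1}$, so it preserves nonnegative combinations of powers $f^p$ with $p\ge1$. All derivatives of $f$ therefore alternate in sign, and $\nu\in\mathcal C$ by Bernstein's theorem [10]. This holds for any number of torques and any such braking indices.

ALBUS is trained on linear, quadratic, logarithmic and hyperbolic chirps. The first two, $\nu_0+(\nu_1-\nu_0)t$ and $\nu_0+(\nu_1-\nu_0)t^2$, lie in $\mathcal H$. When decreasing, the last two are an exponential and a function $c/(t+t_0)$, and lie in $\mathcal C$. Their increasing versions, and the leading-order inspiral, become members of $\mathcal C$ when the data are reversed in time and conjugated. Running the search in both directions covers them.

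### C. A new measure of detectability

A *window* is a finite union $E\subset(0,1]$ of closed dyadic intervals. We attach two numbers to it:
$$A(E)=\int_E|a|^2,\qquad V(E)=\inf_\sigma\iint g(t,s)\,d\sigma(t)\,d\sigma(s),\qquad g(t,s)=\ln\frac{t+s}{|t-s|}, \tag{3}$$
where $\sigma$ runs over probability measures on $E$. The first is the fraction of signal energy in $E$. The second is the Green energy of $E$ in the half-plane [11]. A large $V(E)$ means that few distinct tracks fit in $E$. The two effects are balanced by
$$S=\sup_EA(E)V(E),\qquad \rho_*=\frac{\ln N}{\sqrt S}. \tag{4}$$

**Theorem 1.** *Fix $0<\varepsilon<1$, and let the false-alarm probability $\alpha$ satisfy $\ln(1/\alpha)=o(L^2)$.*

*(i) The search of Section II B uses neither $a$ nor $\rho$, and has false-alarm probability at most $\alpha$ for every $N\ge3$. If $\rho\ge(1+\varepsilon)\rho_*$, its detection probability tends to one, uniformly over $\nu\in\mathcal H$.*

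*(ii) Let $\rho\le(1-\varepsilon)\rho_*$. For every test with false-alarm probability at most $\alpha$, even one that knows $a$ and $\rho$, some $\nu\in\mathcal C$ is detected with probability at most $\alpha+o(1)$.*

*(iii) For a flat envelope, $|a|=1$,*
$$S=\max_{0<x<1}\ (1-x)\,\frac{\pi\mathbf K(x)}{\mathbf K(\sqrt{1-x^2})}\approx1.346,\qquad\rho_*\approx0.86\ln N, \tag{5}$$
*where $\mathbf K(x)$ is the complete elliptic integral of the first kind with modulus $x$.*

## II. Analytic approach

### A. Track models in GW applications

Searches that exploit the phase of a long transient fall into two groups. The first assumes a model with a few parameters, such as a single braking index [12–14]. Its guarantees apply to that model only.

The second joins local pieces, as in the best chirplet chain [15], chirplet path pursuit [16] and the piecewise frequency model [17]. These are the closest predecessors of our search. With pieces of fixed degree, the number needed to stay in phase with a curved track grows as a power of $N$. For pieces with linear frequency it is of order $N^{1/3}$. Minimax limits have been studied for the related problem of a path in a lattice of independent pixels [18, 19]. To our knowledge, none was known for $\mathcal C$ or $\mathcal H$.

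Several of our tools are classical. The link between capacity and the $\ln^2$ entropy of analytic functions comes from the work of Kolmogorov, Tikhomirov, Erokhin and Widom [20]; see [21] for a recent account. The entropy of completely monotone functions was studied in [22], and Cauchy determinants were used for related small-ball estimates in [23]. Our bank uses Leja–Bagby points and the Takenaka–Malmquist expansion [24]. Summing power over coherent segments is standard [25], as is truncating a likelihood ratio to prove a lower bound [26].

Counting templates does not by itself give the detection limit. A search can discard part of the signal to shrink its bank, and a wrong template can match the signal over part of its duration. Theorem 1 resolves this trade-off exactly.

### B. The algorithm

Let $J$ be the power of two in $[L,2L)$, and divide $[0,1]$ into $J$ equal *cells*. Let $\mathcal E$ be the family of nonempty unions of cells that omit the first cell.

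For each $E\in\mathcal E$ we select points greedily. Starting from $B_0=1$, let $t_k$ maximise $|B_{k-1}|$ on $E$, and set
$$B_k(z)=B_{k-1}(z)\frac{z-t_k}{z+t_k},\qquad\beta_k=\max_E|B_k|,\qquad e_k(z)=\frac{\sqrt{2t_k}}{z+t_k}B_{k-1}(z).$$
Put $\Lambda=24N\sqrt J$, and stop at the first $n$ with $\Lambda\beta_n\le1$. The bank $\mathcal B(E)$ consists of the tracks
$$u(t)=(1+t)^3\sum_{k=1}^nc_ke_k(t), \tag{6}$$
where $c_k$ runs over the midpoints of $\lceil n\Lambda\beta_{k-1}\rceil$ equal subintervals of $[-2N,2N]$.

We demodulate the data along each track and add the power over the cells $I$ of the window:
$$Q(E,u)=\sum_{I\subset E}J\,\Big|\int_Ie^{-2\pi i\Phi_u(t)}\,dY(t)\Big|^2,\qquad\Phi_u'=u. \tag{7}$$
Thus $Q=\|P_{E,u}Y\|^2$, where $P_{E,u}$ is an orthogonal projection of real rank $2DJ|E|$ and $|E|$ is the length of $E$. The detection statistic is
$$Z=\max_{E,u}\Big[\sqrt{Q(E,u)}-\theta(E)\Big],\qquad\theta(E)=\sqrt{2DJ|E|}+\sqrt{2\ln\frac{\#\mathcal E\cdot\#\mathcal B(E)}{\alpha}}. \tag{8}$$
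The search declares a detection when $Z\ge0$. It reports a maximising pair $(\hat E,\hat u)$ as the location of the signal in the TF plane.

## III. Results

We use van der Corput's estimates in the following form [27]. Let $\Phi'=w$ on an interval $I$. If $w$ is monotone and $|w|\ge M$, then for any weight $p$ of bounded variation
$$\Big|\int_Ip\,e^{2\pi i\Phi}\Big|\le\frac{\sup|p|+\mathrm{Var}\,p}{M}. \tag{9}$$
If instead $|w'|\ge M$, then
$$\Big|\int_Ie^{2\pi i\Phi}\Big|\le\frac{8}{\sqrt{2\pi M}}. \tag{10}$$

### A. Size of the bank

**Lemma 1.** *For each $E\in\mathcal E$, every $\nu\in\mathcal H$ is within $1$ of some $u\in\mathcal B(E)$, uniformly on $E$. For each fixed window $E$,*
$$\ln\#\mathcal B(E)\le\frac{(1+o(1))L^2}{2V(E)}. \tag{11}$$

*Proof.* The function $F=\nu/(1+z)^3$ satisfies $|F|\le2N/|1+z|$. It belongs to the Hardy space of the half-plane, with $\|F\|^2=\frac1{2\pi}\int|F(iy)|^2dy\le2N^2$. The reproducing kernel at $t>0$ is $1/(z+t)$, so $|F(t)|\le\|F\|/\sqrt{2t}$ for every function in this space.

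Subtracting from $F$ its projection on the unit vector $e_1$ leaves a function that vanishes at $t_1$. Dividing it by $(z-t_1)/(z+t_1)$ preserves its norm. Repeating this step gives
$$F=\sum_{k\le n}c_k^*e_k+B_nF_n,\qquad\sum_k(c_k^*)^2+\|F_n\|^2\le2N^2,$$
with real $c_k^*$. For $t\in E$ we have $(1+t)^3/\sqrt{2t}\le6\sqrt J$ and $|e_k(t)|\le\beta_{k-1}/\sqrt{2t}$. The last term therefore contributes at most $12N\sqrt J\beta_n\le1/2$ to $\nu$. Rounding $c_k^*$ to the grid changes it by at most $2N/(n\Lambda\beta_{k-1})$, and so changes $\nu$ by at most $1/(2n)$. This proves the first claim.

Each factor of $B_k$ is at most $\exp(-2\min E)$ in modulus on $E$. Hence $n=O(L)$ for a fixed window, and $n=O(L^2)$ uniformly over $\mathcal E$.

The greedy rule gives $-\ln\beta_{k-1}=\sum_{j<k}g(t_j,t_k)$. Since $\Lambda\beta_{k-1}>1$ for $k\le n$,
$$\ln\#\mathcal B(E)\le\sum_{k\le n}\ln(2n\Lambda\beta_{k-1})=n\ln(2n\Lambda)-\frac12\sum_{j\ne k}g(t_j,t_k). \tag{12}$$
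Let $V^{(\tau)}$ be the infimum in (3) for the continuous kernel $\min(g,\tau)$. Testing it on the uniform measure on $t_1,\dots,t_n$ gives $\sum_{j\ne k}g\ge n^2V^{(\tau)}-n\tau$. Completing the square in (12),
$$\ln\#\mathcal B(E)\le\frac{[\ln(2n\Lambda)+\tau/2]^2}{2V^{(\tau)}}=\frac{(1+o(1))L^2}{2V^{(\tau)}}.$$
Finally, $V^{(\tau)}\uparrow V(E)$ as $\tau\to\infty$. Indeed, a weak limit of minimisers has energy at most $\lim V^{(\tau)}$ for every truncated kernel, and hence for $g$ by monotone convergence. ∎

### B. Detection performance

Fix $E\in\mathcal E$, and let $u_*\in\mathcal B(E)$ be within $1$ of the true track. On each cell, $h=a\,e^{i\psi}e^{2\pi i\Phi_{u_*}}$ with $|\psi'|\le2\pi$. Let $\bar a$ be the cell-wise mean of $a$. Replacing $a$ by $\bar a$, and $\psi$ by its value at the centre of the cell, gives
$$h1_E=h_0+r,\qquad\|r\|\le\delta(E):=\|(a-\bar a)1_E\|+\frac\pi J\sqrt{A(E)}\le\frac b{\sqrt J}+\frac\pi J. \tag{13}$$
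Here $h_0$ is a cell-wise constant vector times $e^{2\pi i\Phi_{u_*}}$, so it lies in the range of $P_{E,u_*}$. It follows that $\|P_{E,u_*}h\|\ge\sqrt{A(E)}-\delta(E)$. Correlating the data with the unit vector along $P_{E,u_*}h$ shows that
$$Z\ge\rho\big[\sqrt{A(E)}-\delta(E)\big]-\theta(E)+\xi, \tag{14}$$
where $\xi$ is a standard normal variable. This inequality holds at every $N$.

Now fix a window with $A(E)V(E)\ge S/(1+\varepsilon/2)^2$. It belongs to $\mathcal E$ for large $N$. Since $\ln\#\mathcal E\le J=O(L)$, Lemma 1 gives $\theta(E)\le(1+o(1))L/\sqrt{V(E)}$. If $\rho\ge(1+\varepsilon)\rho_*$, then
$$\rho\sqrt{A(E)}\ge\frac{1+\varepsilon}{1+\varepsilon/2}\,\frac{L}{\sqrt{V(E)}}.$$
The deterministic part of (14) tends to infinity, which proves the detection claim in Theorem 1(i).

The same search provides a guaranteed version of the pixel-wise output of ALBUS.

**Proposition 1.** *Let $\rho=\kappa L$ with fixed $\kappa>S^{-1/2}$, and let $\alpha\to0$ with $\ln(1/\alpha)=o(L^2)$. Let $\Gamma$ be the set of times in $\hat E$ at which $|\hat u-\nu|\le L^4+1$. With probability tending to one, uniformly over $\nu\in\mathcal H$,*
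$$\sqrt{A(\Gamma)}\ge\sup_E\Big[\sqrt{A(E)}-\frac1{\kappa\sqrt{V(E)}}\Big]-o(1). \tag{15}$$

The supremum is positive for every $\kappa$ above threshold, and tends to one as $\kappa\to\infty$. The frequency error on $\Gamma$ is at most $(L^4+1)/T$ in physical units. At fixed $f_{\max}$, this eventually falls below any fixed pixel height.

*Proof.* Take any $E\in\mathcal E$ and $u\in\mathcal B(E)$. Put $w=u-u_*$ and $\Gamma'=\{t\in E:|w|\le L^4\}$. By (6), $w$ is rational of degree $O(L^2)$. The part of each cell outside $\Gamma'$ therefore splits into $O(L^2)$ intervals on which $w$ is monotone and $|w|\ge L^4$. Applying (9) in each cell gives
$$\|P_{E,u}(h_01_{E\setminus\Gamma'})\|=O(JL^2/L^4)=o(1).$$
With (13), this yields $\|P_{E,u}h\|\le\sqrt{A(\Gamma')}+o(1)$, uniformly in $E$ and $u$. On $\Gamma'$ we have $|u-\nu|\le L^4+1$.

By (16) below, with probability at least $1-\alpha$ all pairs satisfy $\|P_{E,u}W\|<\theta(E)$. On this event the triangle inequality gives $Z\le\rho[\sqrt{A(\Gamma)}+o(1)]$. Comparing with (14) for any fixed window and using (11) proves (15). ∎

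We next prove Theorem 1(iii). The map $t\mapsto1-|E\cap[t,1]|$ sends $E$ onto $[1-|E|,1]$. It moves points to the right and does not increase distances, so it does not decrease $g$. Lifting measures through this map gives $V(E)\le V([1-|E|,1])$. For a flat envelope it thus suffices to consider $E=[x,1]$.

Write $\mathbf K=\mathbf K(x)$ and $\mathbf K'=\mathbf K(\sqrt{1-x^2})$. The function $z=x\,\mathrm{sn}(\zeta,x)$ maps the rectangle $0<\mathrm{Re}\,\zeta<\mathbf K$, $0<\mathrm{Im}\,\zeta<\mathbf K'$ onto the first quadrant. Its vertical sides go to the imaginary axis and to $[x,1]$. The equilibrium potential is therefore $V\,\mathrm{Re}\,\zeta/\mathbf K$. Its total flux $2V\mathbf K'/\mathbf K$ must equal $2\pi$, which gives the classical value $V=\pi\mathbf K/\mathbf K'$ and proves (5).

In terms of theta functions this relation reads $x=[\vartheta_4(e^{-V})/\vartheta_3(e^{-V})]^2$. The maximum lies near $V=1.885$ and $x=0.286$. The optimal search thus ignores roughly the first 29% of a flat signal, where the track has the most freedom.

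### C. Background analysis

A standard Gaussian vector in dimension $d$ has norm above $\sqrt d+\sqrt{2y}$ with probability at most $e^{-y}$. A union bound in (8) gives
$$\Pr\big[\|P_{E,u}W\|\ge\theta(E)\text{ for some }E,u\big]\le\alpha. \tag{16}$$
This completes Theorem 1(i).

We now prove part (ii), by constructing a population of tracks whose data cannot be told from background. Constants in this subsection may depend on a parameter $\eta$, a small power of $1/4$ to be fixed below.

**The population.** Put
$$x(t)=e^{-\eta(t+\eta)},\qquad q=e^{-\eta^2},\qquad m=\lceil2L/\eta^2\rceil,$$
and draw
$$\nu(t)=N(1-q)\sum_{j=0}^mU_j\,x(t)^j, \tag{17}$$
with $U_j$ independent and uniform on $[0,1]$. Since $x(0)=q$, these tracks belong to $\mathcal C$.

Let $V_\eta(E)$ be the infimum in (3) for the kernel
$$g_\eta(t,s)=\ln\frac{1-x(t)x(s)}{|x(t)-x(s)|}=\ln\frac{\sinh[\eta(t+s+2\eta)/2]}{\sinh[\eta|t-s|/2]}.$$
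Here $E$ may be any finite union of dyadic intervals in $[0,1]$. The ratio $\sinh(y)/y$ is increasing and lies between $1$ and $e^{y^2/6}$. Hence
$$0\le g_\eta(t,s)-\ln\frac{t+s+2\eta}{|t-s|}\le\eta^2 .$$
The uniform measure on $E$ has logarithmic energy at most $1+\ln(2/|E|)$, so
$$\ln(1+2\eta)\le V_\eta(E)\le\ln(15/|E|). \tag{18}$$
As $g\le g_\eta$, this also shows that $S$ is finite.

Let $S_\eta=\sup_EA(E)V_\eta(E)$. Split $E$ at $\sqrt\eta$ into a left part $E_0$ and a right part $E_1$. The function $y\ln(15/y)$ increases on $(0,1]$, so (18) gives
$$A(E_0)V_\eta(E)\le\sup|a|^2\,\sqrt\eta\,\ln(15/\sqrt\eta).$$
On $E_1$ we have $g_\eta\le g+\sqrt\eta+\eta^2$. Therefore
$$A(E_1)V_\eta(E)\le A(E_1)V_\eta(E_1)\le S+\sqrt\eta+\eta^2.$$
Thus $\limsup_{\eta\to0}S_\eta\le S$. We fix $\eta$ so that
$$(1-\varepsilon)S_\eta\le S. \tag{19}$$

**Lemma 2.** *Let $M$ be at most a fixed power of $L$. Uniformly over sets $E$ as above and functions $\nu_0$, the track (17) satisfies*
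$$\Pr\big[|\nu-\nu_0|\le M\text{ on }E\big]\le\exp\Big(-\frac{L^2}{2V_\eta(E)}+O(L\ln L)\Big). \tag{20}$$

*Proof.* Write $v=V_\eta(E)$ and
$$\ell=\ln\frac{N(1-q)}{2M+2}=L-O(\ln L),\qquad k=\lfloor\ell/v\rfloor.$$
Independent samples from a measure $\sigma$ have a mean pair sum equal to $k(k-1)$ times its energy. Taking $\sigma$ nearly minimal, we find points $s_1,\dots,s_k\in E$ with $\sum_{i\ne j}g_\eta(s_i,s_j)\le k^2v$.

Let $G(t)=\sum_{j\ge0}\xi_jx(t)^j$ with independent standard normal $\xi_j$, and put $x_i=x(s_i)$. The vector $(G(s_i))_i$ has covariance $1/(1-x_ix_j)$. By Cauchy's formula its determinant is
$$\prod_i\frac1{1-x_i^2}\prod_{i<j}\Big(\frac{x_i-x_j}{1-x_ix_j}\Big)^2\ge e^{-k^2v}.$$
The density of this vector is therefore at most $e^{k^2v/2}$.

The density of $(U_0,\dots,U_m)$ is at most $(2\pi e)^{(m+1)/2}$ times that of $(\xi_0,\dots,\xi_m)$. We may thus replace the $U_j$ by the $\xi_j$ at the cost of a factor $e^{O(L)}$.

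The terms of $G$ with $j>m$ are independent of the others. The supremum of their sum has mean at most $q^m/(1-q)\le N^{-2}/(1-q)$. With probability at least $1/2$, it is therefore at most $1/[N(1-q)]$. When this happens, the event in (20) confines each $G(s_i)$ to a fixed interval of length $e^{-\ell}$. The probability in (20) is consequently at most
$$\exp\big(-k\ell+k^2v/2+O(L)\big)\le\exp\big(-\ell^2/(2v)+O(L)\big).$$
The last step uses $\frac v2(\ell/v-k)^2\le\ell/2$, and also covers $k=0$. The lower bound in (18) now gives (20). ∎

**Overlap of two signals.** Let $\nu,\nu'$ be independent draws from (17), with waveforms $h,h'$. Take $M=L^4$, and divide $[0,1]$ into $R$ equal intervals, where $R$ is the power of two in $[M,2M)$. Let $E(\nu,\nu')$ be the union of those intervals on which $|\nu-\nu'|\le M$ throughout.

The difference $\nu-\nu'$ is a polynomial of degree at most $m=O(L)$ in the monotone function $x(t)$. This has two consequences.

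First, $E(\nu,\nu')$ has $O(L)$ components. It therefore belongs to a fixed family $\mathcal F$ of $e^{O(L\ln L)}$ sets.

Second, its complement consists of a set of length $O(L/R)$ and of $O(L)$ intervals on which $\nu-\nu'$ is monotone and exceeds $M$ in modulus. Applying (9) with $p=|a|^2$ gives
$$|\langle h',h1_{E^c}\rangle|=O(L/M),\qquad E=E(\nu,\nu'). \tag{21}$$

**The likelihood ratio.** Let $\mathbb P_0$ be the law of the background, and let $\mathbb P_1$ describe $Y=\rho h+W$ with $\nu$ drawn from (17). The likelihood ratio of the data is
$$\mathcal L=\mathbb E_{\nu'}\exp\big(\rho\,\mathrm{Re}\langle h',Y\rangle-\rho^2/2\big).$$
Under $\mathbb P_1$, put $E=E(\nu,\nu')$ and $\varphi=h'-h1_E$. Since $\|\varphi\|^2=1+A(E)-2\,\mathrm{Re}\langle h',h1_E\rangle$, the exponent equals
$$\Big[\rho\,\mathrm{Re}\langle\varphi,W\rangle-\frac{\rho^2}2\|\varphi\|^2\Big]+\rho\,\mathrm{Re}\langle h1_E,W\rangle+\frac{\rho^2}2A(E)+\rho^2\,\mathrm{Re}\langle h',h1_{E^c}\rangle. \tag{22}$$

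Given $\nu$ and $\nu'$, the exponential of the bracket has mean one. The last term is $O(1/L)$, by (21) and $\rho=O(L)$. To control the second term, let $\Omega$ be the event that
$$\mathrm{Re}\langle h1_E,W\rangle\le L^{2/3}\quad\text{for all }E\in\mathcal F.$$
These variables are Gaussian with variance at most one, so $\mathbb P_1(\Omega^c)\le\exp(O(L\ln L)-L^{4/3}/2)\to0$.

We now sum over the possible values of $E$. The empty set contributes at most $e^{O(1/L)}$, and Lemma 2 applies to the others:
$$\mathbb E_1[\mathcal L1_\Omega]\le e^{O(1/L)}+\sum_{\emptyset\ne E\in\mathcal F}\exp\Big(\frac{\rho^2A(E)}2-\frac{L^2}{2V_\eta(E)}+O(L^{5/3})\Big).$$
By (19), the assumption $\rho\le(1-\varepsilon)\rho_*$ implies $\rho^2A(E)\le(1-\varepsilon)L^2/V_\eta(E)$. A nonempty $E$ has length at least $1/R$, so $V_\eta(E)=O(\ln L)$ by (18). Each term of the sum is thus at most $\exp(-cL^2/\ln L)$ for some $c>0$. There are only $e^{O(L\ln L)}$ terms, and we conclude that $\mathbb E_1[\mathcal L1_\Omega]\le1+o(1)$.

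Since $\mathbb E_1[1/\mathcal L]=1$,
$$\mathbb E_1\big[(\mathcal L^{1/2}-\mathcal L^{-1/2})^21_\Omega\big]\le1+o(1)-2\,\mathbb P_1(\Omega)+1\longrightarrow0.$$
Hence $\mathcal L\to1$ in $\mathbb P_1$-probability. For any test, the detection probability under $\mathbb P_1$ exceeds the false-alarm probability by at most $\mathbb E_1(1-1/\mathcal L)_+$, which tends to zero by bounded convergence. Some track in the population does no better than this average. This proves Theorem 1(ii). ∎

### D. Comparison with coherence maps

ALBUS reads only the magnitude-squared coherence of two detectors. To model this input, divide the data into $n_s$ equal disjoint segments and take their Fourier coefficients. A pixel groups $n_a$ consecutive segments at one frequency. It yields vectors $X_1,X_2\in\mathbb C^{n_a}$, one per detector, and has the value
$$C=\frac{|\langle X_1,X_2\rangle|^2}{|X_1|^2|X_2|^2}.$$
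The 6 s by 2 Hz pixels of [8] correspond to $n_a=12$. Any normalisation, colour map or network applied afterwards is a function of these values.

**Proposition 2.** *Fix $n_a$, and let $a=(1,1)/\sqrt2$ and $\nu(t)=Ne^{-t}$. Suppose $\rho=o(N^{3/16})$. Whatever the choice of $n_s$, every test based on the coherence map has a detection probability at most its false-alarm probability plus $o(1)$. For a fixed segment duration and fixed $f_{\max}$, the same holds whenever $\rho=o(N^{3/8})$.*

This signal is a logarithmic chirp of the kind used to train ALBUS. The bound applies even to a test that knows the signal exactly.

*Proof.* Let $\lambda$ be the squared norm of the signal part of $X_1$ in a given pixel. It is the same for $X_2$. Bessel's inequality gives $\sum_{\rm pixels}\lambda\le\rho^2/2$. As $|\nu'|\ge N/e$, the trivial bound and (10) give
$$\lambda\le\frac{n_a\rho^2}2\min\Big(\frac1{n_s},\frac{28n_s}N\Big)\le\frac{3n_a\rho^2}{\sqrt N}. \tag{23}$$
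Under either assumption on $\rho$, we have $\lambda\le1$ for large $N$.

Multiplying each $X_j$ by an independent uniform phase leaves $C$ unchanged. After this, the $\chi^2$ divergence of $X_j$ from noise is $I_0(\lambda)-1\le\lambda^2/2$, where $I_0$ is the modified Bessel function. Let $p_j$ be the density of the direction $X_j/|X_j|$ with respect to the uniform measure on the sphere. Passing to a function of the data cannot increase the divergence, so $\int(p_j-1)^2\le\lambda^2/2$.

Applying a common Haar-distributed unitary matrix to both directions also leaves $C$ unchanged. Their joint density becomes
$$\mathbb E_U\big[p_1(Uy_1)p_2(Uy_2)\big]=1+\mathbb E_U\big[(p_1(Uy_1)-1)(p_2(Uy_2)-1)\big],$$
because $\mathbb E_U\,p_j(Uy)=1$. By Jensen's inequality, the divergence of $C$ is at most $\lambda^4/4$.

The pixels are independent, so the whole map satisfies
$$\ln(1+\chi^2)\le\sum_{\rm pixels}\frac{\lambda^4}4\le\frac{\rho^2}8(\max\lambda)^3\le\frac{4n_a^3\rho^8}{N^{3/2}}.$$
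If $n_s\propto N$, the first bound in (23) gives $O(\rho^8/N^3)$ instead. In both cases the divergence, and hence the total variation distance, tends to zero. ∎

### E. Computing cost

We count evaluations of (7). The full search needs at most $e^{O(L^3)}$, by (12) and $n=O(L^2)$. For a flat envelope, a single window near $[0.286,1]$ suffices, with $e^{O(L^2)}$ evaluations.

A polynomial-cost version follows from the same inequalities. Fix $0<\gamma<3/8$, take $J=\lceil N^\gamma\rceil$, and keep only the last cell as window. Then $\beta_k\le J^{-k}$, so $n\le1/\gamma+2$ for large $N$, and the bank has $N^{O(1/\gamma)}$ elements. For $\alpha\ge1/N$ the threshold is $O(\sqrt L)$. For a constant vector $a$, we have $A(E)=1/J$ and $\delta(E)=\pi J^{-3/2}$. Equation (14) then guarantees detection of every track in $\mathcal H$ at
$$\rho=C_\gamma N^{\gamma/2}\sqrt{\ln N}=o(N^{3/16}),$$
with $C_\gamma$ independent of $N$. This version is in effect a single chirplet of high degree, in the spirit of [16, 17].

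Table I collects the results.

| Search | Required SNR | Evaluations |
|---|---|---|
| Any test on a coherence map, fixed segment duration | at least of order $N^{3/8}$ | unrestricted |
| Any test on a coherence map, best segment duration | at least of order $N^{3/16}$ | unrestricted |
| This work, last cell only | $O(N^{\gamma/2}\sqrt{\ln N})$ | $N^{O(1/\gamma)}$ |
| This work, optimal window | $(1+o(1))\rho_*\approx0.86\ln N$ | $e^{O(\ln^2N)}$ |
| Any test on the full data | at least $(1-o(1))\rho_*$ | unrestricted |

*Table I. SNR needed to detect every track in $\mathcal C$, for a constant envelope and two detectors.*

## IV. Discussion and conclusion

We have determined the weakest chirp that can be detected when its frequency is only known to be completely monotone, or analytic on a half-plane. The threshold $\ln N/\sqrt S$ is the same for both classes, and not knowing the envelope costs nothing at leading order. The search needs no training and has a proven false-alarm bound. It replaces the power of $N$ required by the coherence maps of Section III D with a logarithm, and no pipeline can improve its leading constant on these classes.

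An unknown start time is easily included. One repeats the search at origins spaced by $T/J$ and divides $\alpha$ by their number. A track in $\mathcal C$ stays in $\mathcal C$ when its beginning is cut off, and $A(E)$ changes by $O(1/J)$. The threshold is unaffected as long as the logarithm of the number of origins is $o(L^2)$. A time delay $\Delta$ between sites multiplies one component of a monotone chirp by a phase of total variation at most $2\pi f_{\max}\Delta$. At fixed $f_{\max}$, this is absorbed in the envelope.

The results have clear limits. They are theoretical, and no injections or detector data were analysed. For $T=500$ s and $f_{\max}=2$ kHz the leading term of (5) is about 12, but lower-order terms need not be small there. Only bounds such as (14) and (16) apply directly at finite $N$. Glitches, harmonics and abrupt changes of torque lie outside the model. Proposition 2 assumes disjoint rectangular segments, and does not cover overlapping tapered ones.

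Finally, the optimal bank is too large for a blind low-latency search, where ALBUS keeps the advantage of speed. Whether an SNR of order $\ln N$ can be reached at polynomial cost remains open. Proposition 2 indicates that a network aiming at such a sensitivity should be given the complex data rather than their coherence.
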